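\documentclass[12pt, a4paper]{article}
\usepackage[left=2.8cm, right=2.8cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pn}{\mathcal{P}([n])}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ES}{\E\sum\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
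\newcommand{\vy}{\mathbf{y}}

\title{Cross-Sperner systems and a cubic correlation inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Non-empty families $\F_1,\ldots,\F_k\subseteq\Pn$ form a \emph{cross-Sperner system} if no member of one family is contained in a member of another. Behague, Kuperus, Morrison and Wright showed that, for large $n$, the largest possible geometric mean of the sizes lies between $2^n/(ek)$ and roughly $2^n/(2k)$. A correlation inequality of Gladkov reduces the constant $1/2$ to $1/(1+\sqrt{2-2/k})$. We prove that this constant can be reduced further, by an absolute amount, for every $k\ge3$. The proof rests on a dimension-free cubic strengthening of Gladkov's inequality. We also show that the largest possible sum of the sizes is $2^n-(2+o(1))\sqrt{k2^n}$ whenever $k\to\infty$ and $\log k=o(n)$.
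\end{abstract}

\section{Introduction}

Two sets are \emph{comparable} if one contains the other, and an \emph{antichain} is a family in which no two distinct members are comparable. By Sperner's theorem~\cite{Sperner}, an antichain in $\Pn$ has at most $\binom{n}{\floor{n/2}}$ members.

This paper concerns a version of Sperner's problem in which comparable pairs are forbidden only between different families. For $k\ge2$, a tuple $(\F_1,\ldots,\F_k)$ of non-empty subfamilies of $\Pn$ is \emph{cross-Sperner} if no member of $\F_i$ is comparable to a member of $\F_j$ when $i\ne j$. Seymour~\cite{Seymour} used the Harris--Kleitman inequality~\cite{Harris,Kleitman} to show that every cross-Sperner pair satisfies
\begin{equation}\label{eq:seymour}
|\F_1|^{1/2}+|\F_2|^{1/2}\le 2^{n/2}.
\end{equation}
Write $\pi(n,k)$ and $\sigma(n,k)$ for the largest values of $\prod_i|\F_i|$ and $\sum_i|\F_i|$ over cross-Sperner $k$-tuples in $\Pn$. Both problems go back to Gerbner, Lemons, Palmer, Patk\'os and Sz\'ecsi~\cite{GLPPS}, and both are solved for $k=2$ (see also~\cite{BKMW,GHM}).

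We begin with the product. Behague, Kuperus, Morrison and Wright~\cite{BKMW} proved that, for fixed $k$ and $n\to\infty$,
\begin{equation}\label{eq:bkmwprod}
(1-o(1))\left(\frac{(k-1)^{k-1}}{k^k}\,2^n\right)^k\le\pi(n,k)\le\left(\frac{2^n}{k^2}\right)^k\floor{\frac k2}^{\floor{k/2}}\ceil{\frac k2}^{\ceil{k/2}},
\end{equation}
and they conjectured that the lower bound is asymptotically correct. For large $k$, these bounds place $k\,\pi(n,k)^{1/k}/2^n$ between about $1/e$ and about $1/2$. Computer searches for small $n$ are reported in~\cite{PatternBoost}.

A better upper bound is implicit in work of Gladkov~\cite{Gladkov}. Let $e_j$ denote the $j$th elementary symmetric polynomial. Suppose that $\Pn$ is partitioned into parts $\U,\C_1,\ldots,\C_k,\D$, of densities $u,c_1,\ldots,c_k,d$, and that every $\U\cup\C_i$ is an upset. Gladkov proved that
\begin{equation}\label{eq:gladkov}
ud\ge e_2(c_1,\ldots,c_k).
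\end{equation}
This quickly gives $k\,\pi(n,k)^{1/k}/2^n\le 1/(1+\sqrt{2-2/k})$, a quantity that tends to $\sqrt2-1$. We claim no novelty for this deduction. Gladkov makes essentially the same calculation in an application to random graphs, and extensions of~\eqref{eq:seymour} to several families were studied earlier by Peng and Zhao~\cite{PengZhao}.

For $k=2$ the bound obtained from~\eqref{eq:gladkov} is exact. Our first theorem shows that for all larger $k$ it is off by a factor exponential in $k$, however large $n$ is.

\begin{restatable}{theorem}{produ}\label{thm:prod}
There is an absolute constant $\delta>0$ such that, for all $k\ge3$ and all $n$,
\[
\pi(n,k)\le\left(\left(\frac{1}{1+\sqrt{2-2/k}}-\delta\right)\frac{2^n}{k}\right)^k.
\]
\end{restatable}

The constant $\delta$ is effective but very small, and Theorem~\ref{thm:prod} does not settle the conjecture of~\cite{BKMW}. The theorem comes from the following correlation inequality, which says that~\eqref{eq:gladkov} can be nearly tight only if all but two of the $\C_i$ are negligible, even when taken together.

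\begin{restatable}{theorem}{cubic}\label{thm:cubic}
There is an absolute constant $\kappa>0$ with the following property. Let $k\ge2$, and let $\U,\C_1,\ldots,\C_k,\D$ be a partition of $\Pn$, with densities $u,c_1,\ldots,c_k,d$, in which every $\U\cup\C_i$ is an upset. Then
\[
ud\ge e_2(c_1,\ldots,c_k)+\kappa\, e_3(c_1,\ldots,c_k)^{37}.
\]
\end{restatable}

The closest result we know is due to B\"ottcher, Noohi, Skokan and Talbot~\cite{BNST}. In their proof of Hilton's conjecture on uncomplemented families (also proved by Peng, Yan and Zhao~\cite{PYZ}), they use a relative of~\eqref{eq:gladkov} that counts complementary pairs. They show that it can be improved by $1$ when three families are present. A gain of that size vanishes on passing to densities as $n\to\infty$, whereas the gain in Theorem~\ref{thm:cubic} depends on neither $n$ nor $k$.

We now turn to the sum. It is shown in~\cite{BKMW} that, for $n\ge 2k$,
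\begin{equation}\label{eq:bkmwsum}
2^n-\frac{3}{\sqrt2}\sqrt{k2^n}+2(k-1)\le\sigma(n,k)\le 2^n-2\sqrt{(k-1)2^n}+2(k-1),
\end{equation}
and that the upper bound holds whenever $2^n\ge(k-1)(1+\sqrt{k-1})^2$. The constant $2$ was matched there only when $k$ is a power of $2$ and $n-\log_2k$ is even. Our last theorem shows that it is the correct constant for all large $k$, throughout the subexponential range.

\begin{restatable}{theorem}{sumthm}\label{thm:sum}
If $k\ge 2$ and $n\ge2k$, then
\[
\sigma(n,k)\ge 2^n-\left(2\sqrt{k-1}+3\sqrt2\right)2^{n/2}+2(k-1).
\]
Moreover, if $k\to\infty$ and $\log k=o(n)$, then $\sigma(n,k)=2^n-(2+o(1))\sqrt{k2^n}$.
\end{restatable}

Most of the work is in Section~\ref{sec:cubic}, where we prove Theorem~\ref{thm:cubic}. Theorem~\ref{thm:prod} is deduced in Section~\ref{sec:prod}, and Theorem~\ref{thm:sum} is proved in Section~\ref{sec:sum}. Section~\ref{sec:conc} discusses the gap that remains.

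\section{A cubic correlation inequality}\label{sec:cubic}

In this section we prove Theorem~\ref{thm:cubic}. All constants implied by $O(\cdot)$ are absolute.

Identify $\Pn$ with $\{0,1\}^n$. Let $M_k$ be the poset with least element $\bot$, greatest element $\top$, and $k$ pairwise incomparable \emph{colours} $1,\ldots,k$ between them. A \emph{colouring} is an order-preserving map $f:\{0,1\}^n\to M_k$. A partition as in Theorem~\ref{thm:cubic} gives a colouring that takes the value $\top$ on $\U$, the value $i$ on $\C_i$ and the value $\bot$ on $\D$. For any colouring, let $u,c_i,d$ be the proportions of points with values $\top,i,\bot$, and put
\[
s=\sum_ic_i\qquad\text{and}\qquad G=ud-e_2(c_1,\ldots,c_k).
\]
We call $G$ the \emph{slack}. For a set $S$ of colours we write $c_S=\sum_{i\in S}c_i$, and similarly for other quantities indexed by colours.

\subsection{Revealing the coordinates}

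Fix a colouring $f$ with slack $g$. Let $x$ be a uniformly random point of $\{0,1\}^n$, and reveal its coordinates in order. At time $m$ we have a colouring $f^m$ of $\{0,1\}^{n-m}$, obtained from $f$ by fixing the first $m$ coordinates to be $x_1,\ldots,x_m$. Its parameters are denoted by $u(m)$, $d(m)$, $c_i(m)$, $s(m)$ and $G(m)$. We usually omit the argument $m$, and $\ES$ denotes the expectation of a sum over $0\le m<n$.

For $m<n$, let $f_0\le f_1$ be the two restrictions of $f^m$ given by the next coordinate. Define $a_i$, $b_i$ and $w$ to be \emph{half} the proportion of points at which $(f_0,f_1)$ equals $(\bot,i)$, $(i,\top)$ and $(\bot,\top)$ respectively. We call these numbers the \emph{fluxes} at time $m$, and write $a=\sum_ia_i$ and $b=\sum_ib_i$. Note that $a+b+w\le1/2$.

Let $\eps=2x_{m+1}-1$. Between times $m$ and $m+1$, any linear combination $h$ of $u,d,c_1,\ldots,c_k$ changes by $\eps\dot h$, where
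\[
\dot u=b+w,\qquad \dot d=-(a+w),\qquad \dot c_i=a_i-b_i.
\]
In particular $h$ is a martingale. Expanding the definition of $G$ gives
\begin{equation}\label{eq:step}
G(m+1)-G(m)=\eps L-R,
\end{equation}
where
\begin{align*}
L&=\sum_ib_i(1-u-c_i)-\sum_ia_i(1-d-c_i)+w(d-u),\\
R&=w(a+b+w)+\sum_ia_ib_i+\sum_{i<j}(a_ia_j+b_ib_j).
\end{align*}
Part (i) of the next lemma is Gladkov's proof of~\eqref{eq:gladkov}, written in the language of martingales.

\begin{lem}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[(i)] $G$ is a supermartingale with values in $[0,1/4]$, and $\ES R=g$.
\item[(ii)] $\ES L^2\le g/2$.
\item[(iii)] If $h$ is the proportion of points whose value lies in a fixed subset of $M_k$, then $\ES\dot h^2=h(0)(1-h(0))$. In particular, $\ES(a+w)^2\le1/4$ and $\ES(b+w)^2\le1/4$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $G(n)=0$, $R\ge0$ and $G\le ud\le1/4$, so (i) follows from~\eqref{eq:step}. Given the first $m$ coordinates, the expectation of $G(m+1)^2$ is
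\[
(G-R)^2+L^2\ge G^2-R/2+L^2.
\]
Summing over $m$ gives (ii). For (iii), the left-hand side is the variance of $h(n)$, which takes values in $\{0,1\}$.
\end{proof}

Each $f^m$ is itself a colouring, so Lemma~\ref{lem:basic} may also be applied conditionally, starting from any stopping time.

When $R$ is small, essentially only one colour gains from $\bot$ and only one other colour loses to $\top$. More precisely, we have the following.

\begin{lem}\label{lem:pure}
At each time $m<n$ there are distinct colours $i,j$ and numbers $0\le\alpha\le a_i$ and $0\le\beta\le b_j$ such that $a+b+w-\alpha-\beta\le5\sqrt R$.
\end{lem}

\begin{proof}
Choose $i$ to maximise $a_i$ and $j$ to maximise $b_j$. Then
\[
2R\ge\sum_la_l(a-a_l)\ge a(a-a_i)\ge(a-a_i)^2.
\]
Similarly $2R\ge(b-b_j)^2$, and also $R\ge w^2$. If $i\ne j$, take $\alpha=a_i$ and $\beta=b_j$. If $i=j$, then $\min(a_i,b_i)\le\sqrt R$. In this case keep the larger of the two numbers, replace the smaller by $0$, and assign that $0$ to any other colour. In both cases the total discarded is at most $(2+2\sqrt2)\sqrt R\le 5\sqrt R$.
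\end{proof}

\subsection{Comparing two walks}

A single step at which only $a_1$ and $b_2$ are non-zero has $R=0$, so it contributes nothing to the slack. The heart of the proof is to show that such steps cannot achieve much in total while other colours are present.

\begin{prop}\label{prop:key}
For every partition $\{2,\ldots,k\}=S\cup T$, we have $\ES c_T\,a_1b_S=O(g^{1/12})$.
\end{prop}

The idea is to run a second walk $x'\ge x$, which is pushed upwards at the steps counted in Proposition~\ref{prop:key}. If $g$ is small, the push lowers $d$ but hardly affects the colours in $T$. The product $c_Td$ ends at $0$ along both walks, so its second-order increments along $x'$ have to make up for the push. We show that the relation $x'\ge x$ prevents this. Perturbing a process by an adapted drift is a familiar device in proofs of functional inequalities (see~\cite{Lehec}), and we join the two walks by the usual coordinate-by-coordinate monotone coupling.

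For the rest of this subsection, fix $S$ and $T$, and put
\[
t=c_T,\qquad P=u+c_S+c_T=1-d-c_1,\qquad Q=u+c_S,\qquad V=\ES t\,a_1b_S.
\]
Then
\begin{equation}\label{eq:PQ}
\dot P=w+b_1+a_S+a_T\qquad\text{and}\qquad\dot Q=w+b_1+a_S+b_T.
\end{equation}

We first define the push. Let $\theta^\circ=t\min(a_1,b_S)$, so that $0\le\theta^\circ\le1/4$. Set $Z(0)=1$ and $Z(m+1)=Z(m)+\eps\theta(m)$, where
\[
\theta(m)=\begin{cases}\theta^\circ(m)&\text{if }|Z(m)-1|\le1/2,\\0&\text{otherwise.}\end{cases}
\]
Thus $Z$ is a martingale with values in $[1/4,7/4]$, and it is frozen once it leaves $[1/2,3/2]$. Let $\Theta=\ES\theta^2=\E(Z(n)-1)^2$.

\begin{lem}\label{lem:push}
We have $V^2\le\Theta$. Moreover, $\ES\theta\dot P\le g$ and $\ES\theta\dot Q\le g$.
\end{lem}

\begin{proof}
By Chebyshev's inequality, $Z$ leaves $[1/2,3/2]$ with probability at most $4\Theta$. If it does, the conditional expectation of the remaining sum of $(\theta^\circ)^2$ is at most $1/4$, by Lemma~\ref{lem:basic}(iii) and the bound $\theta^\circ\le a$. Hence $\ES(\theta^\circ)^2\le2\Theta$. Since $t\,a_1b_S=\theta^\circ\max(a_1,b_S)$, the Cauchy--Schwarz inequality gives
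\[
V^2\le2\Theta\cdot\ES(a^2+b^2)\le\Theta.
\]
Next, $\theta\le\min(a_1,b_S)$, so~\eqref{eq:PQ} gives
\[
\theta\dot P\le a_1(w+b_1+a_S+a_T)\le R\qquad\text{and}\qquad\theta\dot Q\le a_1(w+b_1+a_S)+b_Sb_T\le R.
\]
Now apply Lemma~\ref{lem:basic}(i).
\end{proof}

We construct $x$ and $x'$ together, one coordinate at a time. Every quantity defined above is a function of an initial segment of $x$, and a prime indicates the same function evaluated along $x'$. Given the first $m$ coordinates of both points, let $\rho=\theta'/Z'\in[0,1/2]$ and choose
\[
(\eps,\eps')=\begin{cases}(1,1)&\text{with probability }1/2,\\(-1,1)&\text{with probability }\rho/2,\\(-1,-1)&\text{with probability }(1-\rho)/2.\end{cases}
\]
The conditional means of $\eps$ and $\eps'$ are $0$ and $\rho$. The point $x$ is uniform, and the first $m$ coordinates of $x'$ have density $Z(m)$ with respect to the uniform measure. Therefore, if $Y$ is a function of the first $m$ coordinates, then
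\begin{equation}\label{eq:change}
\E[\rho Y']=\E[\theta Y],\qquad\text{and}\qquad\E Y'\le2\,\E Y\ \text{ if }Y\ge0.
\end{equation}
Since $x\le x'$, the colouring seen by $x'$ is pointwise at least the one seen by $x$. Hence, at all times,
\begin{equation}\label{eq:order}
P\le P'\qquad\text{and}\qquad u+c_l\le u'+c_l'\quad\text{for every colour }l.
\end{equation}

Let $\vy$ be the vector with entries $P$ and $c_l$ for $l\in T$. The next lemma says that $\vy$ moves in nearly the same way along the two walks.

\begin{lem}\label{lem:together}
We have $\ES\|\dot\vy'-\dot\vy\|_2^2\le18g$.
\end{lem}

\begin{proof}
By~\eqref{eq:change} and Lemma~\ref{lem:push},
\[
\E[P'(n)-P(n)]=\ES\rho\dot P'=\ES\theta\dot P\le g,
\]
and likewise for $Q$. Let $\Delta=\vy'-\vy$. As $f(x)\le f(x')$, the indicators $c_l(n)$ and $c_l'(n)$ differ for at most one $l\in T$. If they differ for $l$, then $(f(x),f(x'))$ is either $(\bot,l)$, in which case $P'(n)-P(n)=1$, or $(l,\top)$, in which case $Q'(n)-Q(n)=1$. So at time $n$ we have $\|\Delta\|_2^2\le2(P'-P)+(Q'-Q)$, and therefore $\E\|\Delta(n)\|_2^2\le3g$.

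The entries of $\Delta$ lie in $[-1,1]$, and $\eps=\eps'=1$ with probability $1/2$. Hence the conditional expectation of $\|\Delta(m+1)\|_2^2-\|\Delta(m)\|_2^2$ is at least
\[
-2\rho\|\dot\vy'\|_1+\tfrac12\|\dot\vy'-\dot\vy\|_2^2.
\]
By~\eqref{eq:PQ} we have $\|\dot\vy\|_1\le\dot P+a_T+b_T\le2\dot P+\dot Q$, so $\ES\rho\|\dot\vy'\|_1\le3g$ by~\eqref{eq:change} and Lemma~\ref{lem:push}. Summing over $m$ and using $\Delta(0)=0$ completes the proof.
\end{proof}

We collect the errors and the fluxes of both walks in the two quantities
\begin{align*}
\xi&=5\sqrt R+5\sqrt{R'}+|L|+|L'|+\|\dot\vy'-\dot\vy\|_2,\\
\lambda&=a+b+w+a'+b'+w'.
\end{align*}
Lemmas~\ref{lem:basic} and~\ref{lem:together}, together with~\eqref{eq:change}, give
\begin{equation}\label{eq:errors}
\ES\xi^2=O(g)\qquad\text{and}\qquad\ES\lambda^2=O(1).
\end{equation}
We can now compare the second-order increments of $td$ along the two walks.

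\begin{lem}\label{lem:local}
Let $0<\eta\le1$. At every time $m<n$,
\[
\dot t'\dot d'-\dot t\dot d\le O(\lambda\xi/\eta)+\lambda\dot Q'\ind{Q'\le\eta}.
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:pure} to both walks, obtaining $(i,j,\alpha,\beta)$ and $(i',j',\alpha',\beta')$. Each of $\dot t$, $\dot d$, $\dot P$, $\dot c_l$ and $L$ is a linear combination of the fluxes with coefficients in $[-1,1]$. It therefore changes by at most $5\sqrt R$ if we replace $a_i$ by $\alpha$, replace $b_j$ by $\beta$, and set all other fluxes to $0$. In particular,
\begin{equation}\label{eq:tdpure}
\dot t\dot d=\alpha\beta\ind{j\in T}-\alpha^2\ind{i\in T}+O(\lambda\xi),
\end{equation}
and the same holds with primes. Let
\[
\gamma_l=\alpha\ind{i=l}-\beta\ind{j=l}\qquad\text{and}\qquad p=\alpha\ind{i\ne1}+\beta\ind{j=1}
\]
be the resulting approximations to $\dot c_l$ and $\dot P$. By the definition of $\xi$,
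\begin{gather}
|\gamma_l-\gamma_l'|\le\xi\ \text{ for all }l\in T,\qquad|p-p'|\le\xi,\label{eq:close}\\
|\beta(1-u-c_j)-\alpha(1-d-c_i)|\le\xi,\label{eq:tangent}
\end{gather}
and~\eqref{eq:tangent} also holds with primes.

As $i\ne j$, the number $\alpha\ind{i\in T}$ is the maximum of $0$ and the $\gamma_l$ with $l\in T$. By~\eqref{eq:close} it differs from $\alpha'\ind{i'\in T}$ by at most $\xi$, so their squares differ by at most $\lambda\xi$. In view of~\eqref{eq:tdpure}, it remains to show that
\begin{equation}\label{eq:goal}
\alpha'\beta'\ind{j'\in T}-\alpha\beta\ind{j\in T}\le O(\lambda\xi/\eta)+\lambda\dot Q'\ind{Q'\le\eta}.
\end{equation}
This is clear if $j'\notin T$ or $\beta'\le\xi$. It also holds if $j'\in T$ and $Q'\le\eta$, since then $\beta'\le b_T'\le\dot Q'$. So suppose that $j'\in T$, $\beta'>\xi$ and $P'\ge Q'>\eta$.

By~\eqref{eq:close} we have $\gamma_{j'}\le-\beta'+\xi<0$. Hence $j=j'$ and $|\beta-\beta'|\le\xi$. Since $j\ne1$, we have $p=\alpha\ind{i\ne1}$ and $p'=\alpha'\ind{i'\ne1}$. We claim that
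\begin{equation}\label{eq:alpha}
\alpha'\le\alpha+4\xi/\eta.
\end{equation}

\emph{Case 1: $i'\ne1$.} Here $\alpha'=p'\le p+\xi\le\alpha+\xi$, which gives~\eqref{eq:alpha}.

\emph{Case 2: $i'=1$.} Here $1-d'-c'_{i'}=P'$. Using~\eqref{eq:tangent} for both walks, and~\eqref{eq:order} for the middle step, we obtain
\[
\alpha'P'\le\beta'(1-u'-c_j')+\xi\le\beta(1-u-c_j)+2\xi\le\alpha(1-d-c_i)+3\xi.
\]
If $i=1$, then $1-d-c_i=P\le P'$ by~\eqref{eq:order}. If $i\ne1$, then $\alpha=p\le p'+\xi=\xi$. Either way $\alpha'P'\le\alpha P'+4\xi$, and~\eqref{eq:alpha} follows because $P'>\eta$.

Finally, $\alpha'\beta'-\alpha\beta=(\alpha'-\alpha)\beta'+\alpha(\beta'-\beta)\le5\lambda\xi/\eta$, which proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
In one step, the product $td$ changes by $\eps(t\dot d+d\dot t)+\dot t\dot d$. It has the same initial value along the two walks, and it equals $0$ at time $n$ along both. Taking expectations and subtracting, we get
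\[
0=\ES\rho\,(t'\dot d'+d'\dot t')+\ES(\dot t'\dot d'-\dot t\dot d).
\]
By~\eqref{eq:change}, the first term equals $\ES\theta(t\dot d+d\dot t)$. We have $t\dot d\le-ta_1\le-\theta$ and $d\dot t\le a_T\le\dot P$, so by Lemma~\ref{lem:push} this term is at most $-\Theta+g$. Thus
\[
\Theta\le g+\ES(\dot t'\dot d'-\dot t\dot d).
\]
Let $0<\eta\le1$. Applying Lemma~\ref{lem:basic}(iii) from the first time at which $Q\le\eta$ shows that $\ES\dot Q^2\ind{Q\le\eta}\le\eta$. By~\eqref{eq:change}, the corresponding expectation along $x'$ is at most $2\eta$. Lemma~\ref{lem:local}, the Cauchy--Schwarz inequality and~\eqref{eq:errors} now give
\[
\Theta=O\left(g+\sqrt g/\eta+\sqrt\eta\right).
\]
Take $\eta=g^{1/3}$, or let $\eta\to0$ if $g=0$. Then $V^2\le\Theta=O(g^{1/6})$ by Lemma~\ref{lem:push}.
\end{proof}

\subsection{Summing over the colours}

For each colour $i$, define
\[
v_i=a_i\sum_{j\ne i}b_j(s-c_i-c_j).
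\]
If the colours other than $i$ are divided between $S$ and $T$ uniformly at random, then the average value of $c_T\,a_ib_S$ is $v_i/4$. Since the labelling of the colours is arbitrary, Proposition~\ref{prop:key} gives
\begin{equation}\label{eq:vi}
\ES v_i=O(g^{1/12})\qquad\text{for every colour }i.
\end{equation}
Adding up these bounds directly would lose a factor of $k$. We avoid this by using~\eqref{eq:vi} for a colour only after it has become large.

\cubic*

\begin{proof}
Let $f$ be the corresponding colouring, and write $e_3(m)=e_3(c_1(m),\ldots,c_k(m))$. We must show that $e_3(0)=O(g^{1/37})$. Given the first $m$ coordinates, the expectation of $e_3(m+1)-e_3(m)$ is
\begin{equation}\label{eq:e3}
\sum_{i<j}\dot c_i\dot c_j(s-c_i-c_j)\ge-\sum_iv_i,
\end{equation}
because $\dot c_i\dot c_j\ge-a_ib_j-a_jb_i$.

Let $\zeta,\eta>0$. Let $\tau$ be the first time at which $G>\zeta$, or $\tau=n$ if there is no such time. By Lemma~\ref{lem:basic}(i), the probability that $\tau<n$ is at most $g/\zeta$. Since $e_3(m)\le1$ and $e_3(n)=0$, it follows from~\eqref{eq:e3} that
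\begin{equation}\label{eq:e3sum}
e_3(0)\le\frac g\zeta+\sum_i\E\sum_{m<\tau}v_i.
\end{equation}
Let $\tau_i$ be the first time at which $c_i\ge\eta$, or $\tau_i=\infty$ if there is no such time. We split the terms in~\eqref{eq:e3sum} according to whether $m\ge\tau_i$.

First consider the terms with $\tau_i\le m<\tau$. If there are any, then $G(\tau_i)\le\zeta$. Applying~\eqref{eq:vi} to the colouring $f^{\tau_i}$, we see that their sum has conditional expectation $O(\zeta^{1/12})$. As $c_i$ is a non-negative martingale, $\tau_i$ is finite with probability at most $c_i(0)/\eta$. Summing over $i$, these terms contribute $O(\zeta^{1/12}/\eta)$ in total.

Now consider the terms with $m<\tau_i$. At time $m$ their sum over $i$ is at most $\hat ab$, where $\hat a=\sum_ia_i\ind{m<\tau_i}$. Since $a_i^2\le\dot c_i^2+2a_ib_i$, we have
\[
\hat a^2\le\sum_i\dot c_i^2\ind{m<\tau_i}+2R.
\]
Each $c_i$ at most doubles in one step. So if $\tau_i>0$, then $c_i(\min(\tau_i,n))\le2\eta$, and hence
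\[
\E\sum_{m<\min(\tau_i,n)}\dot c_i^2\le\E\,c_i(\min(\tau_i,n))^2\le2\eta\,c_i(0).
\]
If $\tau_i=0$, the sum on the left is empty. Thus $\ES\hat a^2\le2\eta+2g$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:basic}(iii), these terms contribute $O(\sqrt{\eta+g})$.

Altogether,
\[
e_3(0)=O\left(\frac g\zeta+\frac{\zeta^{1/12}}{\eta}+\sqrt{\eta+g}\right).
\]
If $g>0$, take $\zeta=g^{36/37}$ and $\eta=g^{2/37}$ to obtain $e_3(0)=O(g^{1/37})$. If $g=0$, take $\zeta=\eta^{18}$ and let $\eta\to0$.
\end{proof}

\section{Bounding $\pi(n,k)$}\label{sec:prod}

In this section we deduce Theorem~\ref{thm:prod}. We first translate Theorem~\ref{thm:cubic} into a statement about cross-Sperner systems. For $k=2$, this statement is Seymour's inequality~\eqref{eq:seymour}.

\begin{cor}\label{cor:seymour}
Let $(\F_1,\ldots,\F_k)$ be cross-Sperner in $\Pn$, and let $z=(z_1,\ldots,z_k)$, where $z_i=|\F_i|/2^n$. Then
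\[
e_1(z)+2\sqrt{e_2(z)+\kappa\,e_3(z)^{37}}\le1.
\]
\end{cor}

\begin{proof}
Let $\D$ consist of the sets containing no member of any $\F_i$. Let $\C_i$ consist of the sets containing a member of $\F_i$ but no member of any other family, and let $\U$ consist of all remaining sets. Each $\U\cup\C_i$ is an upset. The cross-Sperner property gives $\F_i\subseteq\C_i$, so $z_i\le c_i$. By Theorem~\ref{thm:cubic},
\[
e_1(z)+2\sqrt{e_2(z)+\kappa\,e_3(z)^{37}}\le\sum_ic_i+2\sqrt{ud}\le\sum_ic_i+u+d=1.\qedhere
\]
\end{proof}

\produ*

\begin{proof}
Let $z$ be as in Corollary~\ref{cor:seymour}, and put
\[
y=k(z_1\cdots z_k)^{1/k},\qquad\nu=\sqrt{2-2/k},\qquad y_k=\frac1{1+\nu}.
\]
We need to show that $y_k-y\ge\delta$. The AM--GM inequality gives $e_j(z)\ge\binom kj(y/k)^j$ for each $j$. As $k\ge3$, it follows that
\[
e_1(z)\ge y,\qquad e_2(z)\ge\nu^2y^2/4,\qquad e_3(z)\ge(y/3)^3.
\]
Corollary~\ref{cor:seymour} now shows that $y\le y_k\le1/2$ and that
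\[
4\kappa(y/3)^{111}\le(1-y)^2-\nu^2y^2=(y_k-y)(1+\nu)(1-y+\nu y)\le3(y_k-y).
\]
If $y\ge1/3$, then $y_k-y\ge9^{-111}\kappa$. If $y<1/3$, then $y_k-y>\sqrt2-1-1/3>1/13$. So we may take $\delta=\min(9^{-111}\kappa,1/13)$.
\end{proof}

\section{Bounding $\sigma(n,k)$}\label{sec:sum}

In this section we prove Theorem~\ref{thm:sum}. For a family $\A$, let $\D_\A$ be the family of all subsets of members of $\A$.

\subsection{A product construction}

As in~\cite{BKMW}, we let $k-1$ of the families consist of a single set each. Those sets should have few subsets and few supersets in total, and the loss in~\eqref{eq:bkmwsum} comes from an imbalance between these two counts. We use a product of two antichains, which allows the counts to be adjusted separately.

\begin{lem}\label{lem:product}
Let $[n]=X\cup Y$ be a partition. Let $\A$ and $\B$ be antichains of proper subsets of $X$ and $Y$ respectively, with $|\A||\B|\ge k-1$. Then
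\[
\sigma(n,k)\ge2^n-|\D_\A|\,2^{|Y|}-|\D_\B|\,2^{|X|}+2(k-1).
\]
\end{lem}

\begin{proof}
The sets $A\cup(Y\setminus B)$ with $A\in\A$ and $B\in\B$ form an antichain. Choose $k-1$ of them, say $F_1,\ldots,F_{k-1}$, and let $\F_i=\{F_i\}$ for $i<k$. Let $\F_k$ consist of all sets comparable to no $F_i$. Then $X\in\F_k$, so all $k$ families are non-empty and the system is cross-Sperner.

If $F\subseteq F_i$ for some $i$, then $F\cap X\in\D_\A$, so there are at most $|\D_\A|2^{|Y|}$ such sets $F$. If $F\supseteq F_i$ for some $i$, then $Y\setminus F\in\D_\B$, so there are at most $|\D_\B|2^{|X|}$ such sets. Each $F_i$ is counted in both totals. Hence
\[
|\F_k|\ge2^n-|\D_\A|2^{|Y|}-|\D_\B|2^{|X|}+(k-1),
\]
and the other families contribute a further $k-1$.
\end{proof}

For large $k$ we need antichains on small ground sets that make up most of their own downsets.

\begin{lem}\label{lem:antichain}
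Let $q\ge K\ge30$ be integers. There is an antichain $\A$ of $q$ proper subsets of $[N]$, for some $N\le K^2\log_2q$, such that $|\D_\A|\le(1+22/K)q$.
\end{lem}

\begin{proof}
Let $h=\floor{\log_Kq}\ge1$, so that $K^h\le q\le K^{2h}$. Let $N$ be least such that $\binom Nh\ge q$. The bounds $(N/h)^h\le\binom Nh\le(eN/h)^h$ give $Kh/e\le N\le K^2h$. In particular $N\ge10h$, so
\[
\binom Nh=\frac N{N-h}\binom{N-1}h<2q.
\]
Let $\A$ be any family of $q$ subsets of $[N]$ of size $h$. For $1\le j\le h$ we have $\binom N{j-1}/\binom Nj\le h/(N-h)\le2e/K\le1/2$. So $[N]$ has at most $2q\cdot4e/K\le22q/K$ subsets of size less than $h$.
\end{proof}

\subsection{Choosing the parameters}

\sumthm*

\begin{proof}
Partition $[n]$ into sets $X$ and $Y$ with $|X|=\ceil{n/2}$ and $|Y|=\floor{n/2}$, and let
\[
p=\ceil{\sqrt{(k-1)2^{|X|-|Y|}}},\qquad q=\ceil{\sqrt{(k-1)2^{|Y|-|X|}}}.
\]
Then $pq\ge k-1$ and $q\le p\le k$. Moreover,
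\begin{equation}\label{eq:pq}
p\,2^{|Y|}+q\,2^{|X|}\le2\sqrt{(k-1)2^n}+2^{|X|}+2^{|Y|}\quad\text{and}\quad2^{|X|}+2^{|Y|}\le\frac3{\sqrt2}\,2^{n/2}.
\end{equation}

Suppose first that $n\ge2k$. Let $\A$ consist of $p$ singletons in $X$, and let $\B$ consist of $q$ singletons in $Y$. Then $|\D_\A|=p+1$ and $|\D_\B|=q+1$, so Lemma~\ref{lem:product} and~\eqref{eq:pq} give the first statement.

Now suppose that $k\to\infty$ and $\log k=o(n)$, and fix $K\ge30$. Eventually $q\ge K$ and $K^2\log_2p\le\floor{n/2}$. We may then take $\A$ and $\B$ from Lemma~\ref{lem:antichain}, with sizes $p$ and $q$. By Lemma~\ref{lem:product} and~\eqref{eq:pq},
\[
2^n-\sigma(n,k)\le(1+22/K)(2+o(1))\sqrt{k2^n}.
\]
As $K$ is arbitrary, this is the required lower bound on $\sigma(n,k)$. The upper bound in~\eqref{eq:bkmwsum} applies because eventually $2^n\ge(k-1)(1+\sqrt{k-1})^2$, and it matches because $k=o(\sqrt{k2^n})$.
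\end{proof}

\section{Closing remarks}\label{sec:conc}

The conjecture of Behague, Kuperus, Morrison and Wright on $\pi(n,k)$ remains open for every $k\ge3$. For large $k$ and then large $n$, the quantity $k\,\pi(n,k)^{1/k}/2^n$ now lies between $1/e\approx0.368$ and a constant strictly smaller than $\sqrt2-1\approx0.414$. For $k=3$, the limit of $\pi(n,3)^{1/3}/2^n$ is at least $4/27\approx0.1481$ and strictly smaller than $1/(3+2\sqrt3)\approx0.1547$.

We have not tried to optimise $\kappa$ or the exponent $37$ in Theorem~\ref{thm:cubic}. We suggest the following as its sharp form.

\begin{conj}\label{conj:sharp}
In the setting of Theorem~\ref{thm:cubic}, let $M=\max(u,d)$. Then
\[
\prod_{i=1}^k(M+c_i)\le M^{k-1}.
\]
\end{conj}

For $k=2$ this is the Harris--Kleitman inequality, and for $k=3$ it says that $ud\ge e_2+e_3/M$. Equality holds when $\C_i$ is the event that, among $k$ independent upsets, only the $i$th occurs, provided that $d\ge u$. Up to complementation, this is the construction behind the lower bound in~\eqref{eq:bkmwprod}. Conjecture~\ref{conj:sharp} would give
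\[
(c_1\cdots c_k)^{1/k}\le M^{1-1/k}-M\le\frac{(k-1)^{k-1}}{k^k},
\]
and so it would imply the conjecture of~\cite{BKMW}. A natural first step is to prove Theorem~\ref{thm:cubic} with exponent $1$.

\end{document}
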